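\documentclass[leqno,12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title{Lie ideals and simple Lie algebras arising from arbitrary Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=L_K(E)$ be the Leavitt path algebra of an arbitrary graph $E$ over an arbitrary field $K$. We determine all Lie ideals of $[L,L]$ and of $L$. A subspace $U$ of $[L,L]$ is a Lie ideal of $[L,L]$ exactly when $[J,L]\subseteq U$ and $[U,L]\subseteq J$ for some two-sided ideal $J$, unless $\ch(K)=2$ and $L$ maps onto $\M_2(K)$. In that case the statement fails, and we find the additional Lie ideals. We also decide when $[L,L]$ is simple, assuming neither that $E$ is row-finite nor that $L$ is simple.
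\end{abstract}

The commutators in a Leavitt path algebra $L=L_K(E)$ span a Lie algebra $[L,L]$, whose structure is sensitive to both the graph $E$ and the characteristic of the field $K$. Extending work of Abrams and Funk-Neubauer \cite{AF}, Abrams and Mesyan \cite{AM} determined when $[L,L]$ is simple, under the hypotheses that $E$ is row-finite and $L$ is simple. Each hypothesis has since been removed in the presence of the other. Alahmedi and Alsulami \cite{AA} treated row-finite graphs, and Nam \cite{Nam} treated simple Leavitt path algebras of arbitrary graphs.

Simplicity is the first case of the problem of finding all the Lie ideals, about which less is known. Mesyan \cite{Mes} showed that if $L=[L,L]$, then every Lie ideal of $L$ is an ideal, and Khanh \cite{Kh} classified the Leavitt path algebras with the latter property. Recently Nhi and Khanh \cite{NK} listed the Lie ideals of the algebraic Toeplitz algebra, whose graph has two vertices and two edges.

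This article has two main goals, both achieved for every graph and every field. The first is to find all the Lie ideals. Write $Z_J=\{x\in L\mid [x,L]\subseteq J\}$ for an ideal $J$ of $L$. Theorem~\ref{main} shows that, outside one exceptional situation, the Lie ideals of $[L,L]$ are precisely the subspaces $U$ such that
$$[J,L]\subseteq U\subseteq Z_J\cap[L,L]$$
for an ideal $J$ contained in the commutator ideal of $L$, and that $U$ determines $J$. The exception occurs when $\ch(K)=2$ and $\M_2(K)$ is a quotient of $L$; it is settled in Theorem~\ref{chartwo}. Corollary~\ref{LieL} gives the Lie ideals of $L$ itself, and Theorem~\ref{compute} describes the gap between the two bounds above in terms of $E$. The second goal is Theorem~\ref{simple}, a criterion for the simplicity of $[L,L]$ that contains those for Leavitt path algebras in \cite{AM,AA,Nam}. It rests on Theorem~\ref{rings}, which characterizes the associative rings $R$ for which $[R,R]$ is simple.

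The idea of comparing a Lie ideal with an associative ideal by means of iterated commutators goes back to Herstein \cite{Her}. Inclusions of the form $[J,L]\subseteq U\subseteq Z_J$ were studied by Bre\v{s}ar, Kissin, and Shulman \cite{BKS}, and were established for von Neumann algebras and unital properly infinite $C^*$-algebras by Thiel \cite{Th}. The main additional difficulties here are that $U$ is assumed invariant only under $[L,L]$, that $L$ may have quotients of dimension $1$ or $4$, and that the characteristic is unrestricted.

\section{Lie ideals in associative rings}

In this section $R$ is an associative ring, possibly without identity, and $Z(R)$ is its center. For $X,Y\subseteq R$ we write $[X,Y]$ for the additive group generated by the elements $[x,y]=xy-yx$ with $x\in X$, $y\in Y$, and $\id{X}$ for the ideal generated by $X$. The word \emph{ideal}, unqualified, means two-sided associative ideal. For an ideal $I$ put $Z_I=\{x\in R\mid [x,R]\subseteq I\}$. An ideal $N$ \emph{has local units} if each finite subset of $N$ lies in $uNu$ for some idempotent $u\in N$. We shall often use the identity
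\begin{equation}\label{cyc}
[ab,c]=[a,bc]+[b,ca].
\end{equation}

\begin{lemma}\label{basic}
Let $I$ and $N$ be ideals of $R$, where $N$ has local units.

$(1)$ $[Z_I,[R,R]]\subseteq[I,R]$.

$(2)$ $I\cap N=IN=NI$, and $[I,N]=[I\cap N,R]=[I\cap N,N]$.

$(3)$ If $x\in R$ and $[x,N]\subseteq I$, then $\id{[x,R]}\cap N\subseteq I$.
\end{lemma}

\begin{proof}
Part (1) follows from the Jacobi identity. The first assertion of (2) is immediate. Applying (\ref{cyc}) to $N=N^2$ and to $I\cap N=(I\cap N)N$ shows that $[I,N]$ and $[I\cap N,R]$ lie in $[I\cap N,N]$, and the reverse inclusions are clear. For (3), if $r\in R$ and $n\in N$, then $[x,r]n=[x,rn]-r[x,n]\in I$. Thus $\id{[x,R]}N\subseteq I$, and (2) applies.
\end{proof}

Our main tool is the following. The matrix units in it need not sum to an identity element.

\begin{proposition}\label{units}
Let $U$ be an additive subgroup of $R$ with $[U,[R,R]]\subseteq U$, and let $J=\id{[U,R]}$. Let $e_{ij}$ $(1\le i,j\le n$, $n\geq 2)$ be matrix units in $R$, put $e_i=e_{ii}$ and $R_{ij}=e_iRe_j$, and suppose that $N=\id{e_1}$ has local units. If
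\begin{equation}\label{star}
R_{ij}\,x\,R_{ij}\subseteq U\quad\text{for all }x\in U\text{ and all distinct }i,j\in\{1,\dots,n\},
\end{equation}
then $[J\cap N,R]\subseteq U$. Moreover, {\rm(\ref{star})} always holds when $n=3$.
\end{proposition}

\begin{proof}
Put $e_0=1-e_1-\dots-e_n$, in a unitalization of $R$, and allow the index $0$ in $R_{ij}$. For $i\ne j$ we have $R_{ij}\subseteq[R,R]$. Since $N=Re_jR$ for every $j\ge1$, the sets $R_{ij}$ with $i\neq j$ generate $N$ as a ring.

We begin with the last claim. Let $\{i,j,k\}=\{1,2,3\}$, $a\in R_{ij}$, $b\in R_{ik}$, $c\in R_{kj}$, and $x\in U$. Then $[a,[b,x]]=-axb-bxa$, and so $[[a,[b,x]],c]=-axbc$ belongs to $U$. As $R_{ik}R_{kj}=R_{ij}$, this gives (\ref{star}).

Now assume (\ref{star}). Let $W$ be the ideal generated by all $e_ixe_j$ with $x\in U$ and $i,j\ge1$ distinct. We claim that
\begin{equation}\label{off}
e_kWe_l\subseteq U\quad\text{for all distinct }k,l\geq 1.
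\end{equation}
It suffices to treat $W_0=\id{e_ixe_j}$. Condition (\ref{star}) gives $e_jW_0e_i\subseteq U$. If $e_kW_0e_l\subseteq U$, then $e_lW_0e_k=e_{lk}(e_kW_0e_l)e_{lk}\subseteq U$ by (\ref{star}), and $e_mW_0e_l=[e_{mk},e_kW_0e_l]\subseteq U$ for $m\notin\{0,k,l\}$. These two moves reach every pair of distinct positive indices, proving (\ref{off}).

Next we show that $J\cap N\subseteq W$. Let $x\in U$, and let $i,j\ge1$ be distinct. For $a\in R_{0j}$ we have $[x,a]\in U$, so $e_ixa=e_i[x,a]e_j\in W$. Hence $(e_ixe_0)N\subseteq W$, and since $e_ixe_0\in N$, we get $e_ixe_0\in W$. Symmetrically $e_0xe_i\in W$. Thus, modulo $W$, every element of $U$ is diagonal with respect to $e_0,\dots,e_n$. If $a\in R_{kl}$ with $k\ne l$, then modulo $W$ the element $[x,a]\in U$ is both diagonal and in $R_{kl}$, so $[x,a]\in W$. Therefore $[x,N]\subseteq W$, and $J\cap N\subseteq W$ by Lemma~\ref{basic}(2,3).

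Finally, put $I=J\cap N$. For distinct $j,k\ge1$ we have $I=Re_jI$, and hence $e_0Ie_k=[R_{0j},e_jIe_k]\subseteq U$ by (\ref{off}). Symmetrically $e_kIe_0\subseteq U$. So $e_kIe_l\subseteq U$ whenever $k\ne l$. By Lemma~\ref{basic}(2) and (\ref{cyc}),
$$[I,R]=[I,N]=\sum_{k\neq l}[I,R_{kl}].$$
Here $[e_iIe_i,R_{kl}]\subseteq e_kIe_l\subseteq U$, while for $i\ne j$ we have $[e_iIe_j,R_{kl}]\subseteq[U,[R,R]]\subseteq U$.
\end{proof}

A Lie ring is \emph{simple} if it is nonabelian and has no Lie ideals besides $0$ and itself. For a Lie algebra over a field it is immaterial whether Lie ideals are required to be subspaces in this definition \cite[Lemma 2]{AM}.

\begin{theorem}[Chapter 1 of \cite{Her}, especially Theorem 1.13]\label{Herstein}
Let $S$ be a noncommutative simple ring. Then $[S,S]$ generates $S$ as a ring. Unless $S$ has characteristic $2$ and is $4$-dimensional over $Z(S)$, every proper Lie ideal of $[S,S]$ lies in $Z(S)$.
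\end{theorem}

The next result says that all simple Lie rings of the form $[R,R]$ come from Herstein's theorem.

\begin{theorem}\label{rings}
Let $R$ be any ring, let $C=\id{[R,R]}$, and let $\Ann(C)=\{a\in C\mid aC=Ca=0\}$. Then $[R,R]$ is simple if and only if the following conditions hold.

$(1)$ $C/\Ann(C)$ is a simple ring.

$(2)$ $[R,R]=[C,C]\neq0$.

$(3)$ $[R,R]\cap Z(C)=0$.
\end{theorem}

\begin{proof}
Suppose that $\g=[R,R]$ is simple. Then $\g=[\g,\g]\subseteq[C,C]$, which gives (2) and $C=C^2$. Condition (3) holds because $\g$ has zero center. Let $I_0$ be a proper ideal of the ring $C$, and let $I$ be the ideal of $R$ that it generates. Since $CIC\subseteq I_0$ and $C^3=C$, we have $I\ne C$. Thus $\g\not\subseteq I$, so $I\cap\g=0$ and $I$ is central in $R$. Then $x[a,b]=[xa,b]=0$ for $x\in I$ and $a,b\in R$, so $I_0\subseteq\Ann(C)$. As $C^2=C\ne0$, this proves (1).

Conversely, put $S=C/\Ann(C)$. By (2) and (3), $\g\cap\Ann(C)=0$ and $\g\cong[S,S]\neq0$. If $x\in\g$ has central image in $S$, then $[x,C]\subseteq\g\cap\Ann(C)=0$, so $x=0$. Hence $[S,S]\cap Z(S)=0$. This rules out the exception in Theorem~\ref{Herstein}, since in that case $1$ has reduced trace $0$ and lies in $[S,S]$. So $[S,S]$ has no nonzero proper Lie ideals, and it is nonabelian because it generates $S$.
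\end{proof}

\section{The commutator ideal of a Leavitt path algebra}

Let $E=(E^0,E^1,r,s)$ be a directed graph, with no restriction on cardinalities. A vertex is \emph{regular} if it emits a finite nonzero number of edges. Paths are read from left to right, and vertices count as paths. A \emph{cycle} is a closed path of positive length whose edges have distinct sources, and a \emph{loop} is a cycle of length $1$. The algebra $L_K(E)$ is generated over $K$ by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ $(e\in E^1)$, subject to
$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}r(e),$$
and the relation (CK2), namely $v=\sum_{s(e)=v}ee^*$ for each regular $v$. From now on
$$L=L_K(E),\qquad \g=[L,L],\qquad C=\id{\g},$$
and Lie ideals are understood to be $K$-subspaces.

We refer to \cite{AAS} for the following facts. The algebra $L$ is spanned by the \emph{monomials} $pq^*$, where $p,q$ are paths with $r(p)=r(q)$. It has a $K$-linear involution $*$ and a $\Z$-grading in which edges have degree $1$. The vertices are linearly independent, and a graded homomorphism from $L$ that kills no vertex is injective (the Graded Uniqueness Theorem). For a closed path $z$ based at $w$, we write $z^0=w$ and $z^{-k}=(z^*)^k$ for $k>0$.

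The elements $pp^*$ span a commutative subalgebra, whose idempotents we call \emph{diagonal}. Let $\Sigma$ be the multiplicative semigroup generated by the monomials and the diagonal idempotents. By induction on the number of factors, if $\sigma\in\Sigma$ and $d$ is a diagonal idempotent, then $\sigma^*\sigma$ and $\sigma d\sigma^*$ are diagonal idempotents and $\sigma\sigma^*\sigma=\sigma$.

\begin{lemma}\label{corner}
Let $G$ be an ideal of $L$ generated by diagonal idempotents.

$(1)$ $G$ is graded, is invariant under $*$, and has local units.

$(2)$ Suppose that $z$ is a cycle based at $w\notin G$, and that $w-zz^*\in G$. Then every path with source $w$ that is not in $G$ is an initial segment of a power of $z$, and $t\mapsto z$ induces an isomorphism $K[t,t^{-1}]\cong w(L/G)w$.
\end{lemma}

\begin{proof}
(1) The generators have degree $0$ and are fixed by $*$. Also $G$ is spanned by elements $x=\sigma d\tau$, with $\sigma,\tau\in\Sigma$ and $d$ a generator. We have $x=(\sigma d\sigma^*)x=x(\tau^*d\tau)$, so finite joins of diagonal idempotents of $G$ serve as local units.

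(2) Work modulo $G$, where $z$ and $z^*$ are mutually inverse in the corner at $w$. If $p$ is a path with source $w$, then $p\equiv z^kz^{-k}p$ for all $k$, which gives the first assertion. If $p,q\notin G$ have source $w$ and a common range, then $p=z^iy$ and $q=z^jy$ for a single proper initial segment $y$ of $z$. Since $yy^*\equiv yy^*zz^*=zz^*\equiv w$, we get $pq^*\equiv z^{i-j}$. So the powers of $z$ span the corner. They are independent, being nonzero and of distinct degrees.
\end{proof}

\begin{definition}
A diagonal idempotent $d$ is \emph{triple} if there are $\sigma_1=d,\sigma_2,\sigma_3\in Ld$ with $\sigma_i^*\sigma_j=\delta_{i,j}d$. Then the $e_{ij}=\sigma_i\sigma_j^*$ are $3\times3$ matrix units with $e_{11}=d$. We let $M$ denote the ideal generated by all triple idempotents. \hfill$\Box$
\end{definition}

For instance, if $z$ is a cycle based at $w$, then $d=w-zz^*$ is triple, as one sees by taking $\sigma_i=z^{i-1}d$ and noting that $dz=0$. An edge $f$ that is not a loop gives $2\times2$ matrix units
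\begin{equation}\label{two}
e_{11}=r(f),\qquad e_{12}=f^*,\qquad e_{21}=f,\qquad e_{22}=ff^*.
\end{equation}

\begin{definition}
Let $f$ be an edge from $u$ to $w$, where $u\ne w$. We call $f$ \emph{exceptional} if either

(a) $f$ is the only edge with range in $\{u,w\}$, and $w$ is not regular, or

(b) there is exactly one other edge $e$ with range in $\{u,w\}$, and $s(e)=w$.

\noindent In case (a) put $z_f=w$. In case (b) let $z_f$ be whichever of $e$ and $ef$ is a cycle. \hfill$\Box$
\end{definition}

\begin{proposition}\label{structure}
$(1)$ The ideal $C$ is generated by the vertices $r(f)$, for edges $f$ that are not loops, together with the elements $r(c)-cc^*$, for loops $c$. Also $C=M+\sum_f\id{r(f)}$, where $f$ runs over the exceptional edges.

$(2)$ If $f$ is exceptional, then the image of $r(f)+ff^*$ in $L/M$ is a central idempotent. The direct summand that it generates is $\M_2(A_f)$, with matrix units {\rm(\ref{two})}, where $A_f$ is isomorphic to $K$ or $K[t,t^{-1}]$ and is spanned by the images of the $z_f^k$ $(k\in\Z)$. The ideal $C/M$ is a direct sum of such summands.

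$(3)$ $E$ has an exceptional edge if and only if $\M_2(K)$ is a quotient of $L$.
\end{proposition}

\begin{proof}
If $f$ is not a loop, then $f=[f,r(f)]$, so $r(f)=f^*f\in C$. If $c$ is a loop, then $r(c)-cc^*=[c^*,c]\in C$. Modulo these elements only loops survive, each is invertible in the corner at its vertex, and two distinct loops $c,c'$ at one vertex vanish, since $c'\equiv cc^*c'=0$. So the quotient is commutative, proving the first claim of (1). We have $M\subseteq C$, since $e_{11}=e_{12}e_{21}$ and $e_{12}\in\g$. As each $r(c)-cc^*$ is triple, $C$ is generated by $M$ and those $r(f)$ that are not in $M$.

Let $f$ be an edge from $u$ to $w\neq u$, suppose that $w\notin M$, and put $\varepsilon=w+ff^*$. For a monomial $m$, let $\sigma=(1-\varepsilon)mw=(mm^*-\varepsilon mm^*)mw\in\Sigma$ and $d=\sigma^*\sigma$. Then $d=dw$, and the elements $d,fd,\sigma$ show that $d$ is triple. Thus $\sigma=\sigma d\in M$, and so
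\begin{equation}\label{central}
(1-\varepsilon)Lw\subseteq M.
\end{equation}
It follows that $(1-\varepsilon)L\varepsilon\subseteq M$, and then $\varepsilon L(1-\varepsilon)\subseteq M$ on applying $*$. So $\varepsilon$ is central modulo $M$, and generates the summand $\M_2(A_f)$ with $A_f=w(L/M)w$.

We claim that the edges $e\ne f$ with range in $\{u,w\}$ are exactly the edges with source $w$ that are not in $M$. Given an edge of the first kind, one of $e$ and $ef$ is a path $p$ with range $w$. Then $p\notin M$, so $e\notin M$, and $\varepsilon p\ne0$ by (\ref{central}). As $f^*p=0$, this forces $s(e)=w$. Given an edge of the second kind, $r(e)e^*w\notin M$, so $\varepsilon r(e)\ne0$ by (\ref{central}), and $r(e)\in\{u,w\}$. This proves the claim. If there is no such edge, then $A_f=K$, and $w$ is not regular by (CK2). If there is such an edge $e$, then $e$ or $ef$ is a cycle $z$ based at $w$, and $w-zz^*\in M$. By Lemma~\ref{corner}(2), $e$ is unique and $A_f\cong K[t,t^{-1}]$. In both cases $f$ is exceptional, which completes the proof of (1).

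Conversely, let $f$ be exceptional, and let $E_{ij}$ be the standard matrix units of $\M_2(K)$. Send $w,u,f$ to $E_{11},E_{22},E_{21}$. In case (b), send $e$ to $E_{11}$ or $E_{12}$ according as $r(e)=w$ or $r(e)=u$. Send all other vertices and edges to $0$, and let $*$ correspond to transposition. The defining relations are preserved, so we obtain a surjection $L\to\M_2(K)$. Any such surjection kills $M$, because $\M_2(K)$ has no nonzero $3\times3$ matrix units. Hence $w\notin M$, and the preceding paragraphs apply to $f$. The central idempotents found there are primitive, so any two are equal or orthogonal. This proves (2). Finally, if $L$ maps onto $\M_2(K)$, then $C\ne M$, and (1) provides an exceptional edge.
\end{proof}

\section{Lie ideals arising from Leavitt path algebras}

We now turn to our first goal. The \emph{level} of a subspace $U$ of $L$ is the ideal $\id{[U,L]}\subseteq C$, that is, the smallest ideal $J$ with $U\subseteq Z_J$.

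\begin{proposition}\label{sandwich}
Let $U$ be a subspace of $L$ of level $J$ such that $[U,\g]\subseteq U$. Then $[J\cap M,L]\subseteq U$. If $\ch(K)\ne2$, then $[J,L]\subseteq U$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{basic}(2) and~\ref{corner}(1), $J\cap M=JM=\sum_d(J\cap\id{d})$, where $d$ runs over the triple idempotents. So the first claim follows from Proposition~\ref{units}.

Suppose that $\ch(K)\neq2$. In the same way $J=JC=(J\cap M)+\sum_f(J\cap\id{r(f)})$, with $f$ exceptional. It therefore suffices to verify (\ref{star}) for the matrix units (\ref{two}). Let $\{i,j\}=\{1,2\}$, $a,b\in e_iLe_j$, and $x\in U$. Then
$$axb+bxa=-[a,[b,x]]\in U.$$
On the other hand, $axb-bxa$ lies in $M$, since $A_f$ is commutative, and it lies in $J$, since $e_jxe_i=e_j[x,e_i]\in J$. Hence
$$axb-bxa=[e_i,axb-bxa]\in[J\cap M,L]\subseteq U.$$
Adding gives $2axb\in U$, as required.
\end{proof}

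\begin{theorem}\label{main}
Let $K$ be a field and $E$ a graph. Suppose that $\ch(K)\ne2$ or that $E$ has no exceptional edge.

$(1)$ A subspace $U$ of $L$ satisfies $[U,\g]\subseteq U$ if and only if
$$[J,L]\subseteq U\subseteq Z_J$$
for some ideal $J\subseteq C$. In this case $J$ is the level of $U$, and $[U,\g]=[J,L]$.

$(2)$ For each ideal $J\subseteq C$, the map $U\mapsto U/[J,L]$ is a bijection from the Lie ideals of $\g$ of level $J$ to the subspaces of
$$Q_J=(Z_J\cap\g)/[J,L].$$
The space $Q_J$ is the center of the Lie algebra $\g/[J,L]$.
\end{theorem}

\begin{proof}
If $E$ has no exceptional edge, then $C=M$. So under either hypothesis, Proposition~\ref{sandwich} shows that a $\g$-invariant subspace of level $J$ contains $[J,L]$.

Conversely, suppose that $J\subseteq C$ and $[J,L]\subseteq U\subseteq Z_J$. Lemma~\ref{basic}(1) gives $[U,\g]\subseteq[J,L]\subseteq U$. Consider the systems of matrix units attached to triple idempotents and to exceptional edges. Since $J=\sum\id{e_1}J\id{e_2}$, summed over these systems, $J$ is generated by the elements $y\in e_1Je_2$. For such an element put $h=e_1-e_3$ or $h=\frac12(e_1-e_2)$, according to the size of the system. Then $h\in\g$ and $y=[e_1,y]=[h,y]$. These equations show in turn that $y\in[J,L]\subseteq U$, that $y\in[U,\g]$, and that $y\in[[U,\g],L]$. Hence the level of $[U,\g]$ contains $J$. As $[U,\g]\subseteq U\subseteq Z_J$, both $U$ and $[U,\g]$ have level $J$. The first paragraph, applied to the $\g$-invariant subspace $[U,\g]$, now gives $[J,L]\subseteq[U,\g]$. This proves (1), and with it the bijection in (2).

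By Lemma~\ref{basic}(1), $Q_J$ is central in $\g/[J,L]$. If $x\in\g$ and $[x,\g]\subseteq[J,L]$, let $J'$ be the level of the Lie ideal $U=Kx+[J,L]$. Then $[J',L]=[U,\g]\subseteq J$. We saw above that $[J',L]$ generates $J'$, so $J'\subseteq J$ and $x\in Z_J$.
\end{proof}

The remaining case requires one more ingredient. Let $X$ be the span of the elements $fz_f^k$ and $z_f^kf^*$, where $f$ is an exceptional edge and $k\in\Z$. Note that $X\subseteq\g$.

\begin{theorem}\label{chartwo}
Let $K$ be a field of characteristic $2$, and let $E$ be a graph. The Lie ideals of $\g$ are precisely the subspaces
$$[J\cap M,L]+V+[V,X],$$
where $J\subseteq C$ is an ideal and $V$ is any subspace of $Z_J\cap\g$. A subspace $U\subseteq\g$ of level $J$ is a Lie ideal of $\g$ if and only if it contains $[J\cap M,L]$ and $[U,X]$.

If $E$ has an exceptional edge, then $\g$ has a Lie ideal that does not lie between $[J,L]$ and $Z_J$ for any ideal $J$.
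\end{theorem}

\begin{proof}
By Proposition~\ref{structure}(2), the image of $\g$ in $L/M$ is a direct sum of spaces $\mathfrak{sl}_2(A_f)$ of trace-zero matrices, and the image of $X$ contains their off-diagonal parts. In characteristic $2$, the commutator of two elements of $\mathfrak{sl}_2(A_f)$ is a scalar matrix. Therefore
\begin{equation}\label{facts}
\g=X+[X,X]+(M\cap\g)\qquad\text{and}\qquad[[\g,\g],L]\subseteq M.
\end{equation}
Fix $J$, put $I=J\cap M$, and let $x\in Z_J\cap\g$. Then $[x,\g]\subseteq J$, so $[x,\g]\subseteq Z_I$ by (\ref{facts}). Lemma~\ref{basic}(1) gives
\begin{equation}\label{second}
[[x,\g],\g]\subseteq[I,L].
\end{equation}
The image of $J$ in a summand $\M_2(A_f)$ is $\M_2(\mathfrak a)$ for an ideal $\mathfrak a$ of $A_f$, and the component of $x$ there is scalar modulo $\mathfrak a$. Only finitely many components of $x$ are nonzero. So $x=x'+x''$, where $x''\in J$ and $x'$ is central modulo $M$. Since also $x'\in Z_J$, we have $x'\in Z_I$. Thus, by Lemma~\ref{basic}(1,2),
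$$[x,M\cap\g]\subseteq[Z_I,\g]+[J,M]\subseteq[I,L].$$
Moreover $[x,[X,X]]\subseteq[I,L]$, by (\ref{second}) and the Jacobi identity. Now (\ref{facts}) yields
$$[x,\g]\subseteq[x,X]+[I,L].$$
Together with (\ref{second}), this shows that each listed subspace is a Lie ideal of $\g$. Conversely, by Proposition~\ref{sandwich}, a Lie ideal $U$ of level $J$ occurs in the list with $V=U$. The first two assertions follow.

For the last, let $\varphi:L\to\M_2(K)$ be a surjection, and put $U=\g\cap\varphi^{-1}(K1+KE_{12})$. This is a Lie ideal of $\g$ with image $K1+KE_{12}$. If $[J,L]\subseteq U\subseteq Z_J$, then $\varphi(U)$ is central or contains $\mathfrak{sl}_2(K)$, according as $\varphi(J)$ is $0$ or $\M_2(K)$. Neither is the case.
\end{proof}

In contrast with Theorem~\ref{main}(2), different pairs $(J,V)$ in Theorem~\ref{chartwo} may give the same Lie ideal. The same is true of the following list, whose Toeplitz case is the classification in \cite{NK}.

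\begin{corollary}\label{LieL}
For an ideal $J\subseteq C$ and a subspace $V\subseteq Z_J$, put $V_1=[V,L]$ and $V_{i+1}=[V_i,L]$. Under the hypothesis of Theorem~\ref{main}, the Lie ideals of $L$ are precisely the subspaces $[J,L]+V+V_1$. Otherwise they are precisely the subspaces $[J\cap M,L]+V+V_1+V_2+V_3$.
\end{corollary}

\begin{proof}
Every Lie ideal $U$ of $L$ has the stated form with $V=U$, by Proposition~\ref{sandwich}. Subspaces of the first form are Lie ideals, since $V_1\subseteq J$. For the second, let $\ch(K)=2$. If $x=a1+bE_{12}+cE_{21}\in\mathfrak{sl}_2(A_f)$, then
$$[x,\M_2(A_f)]=A_f(bE_{12}+cE_{21})+(A_fb+A_fc)1,$$
which is a Lie ideal of $\M_2(A_f)$. As $V_1\subseteq\g$, the image of $V_2$ in $L/M$ is therefore a Lie ideal. Since $V_2,V_3\subseteq J$, we get $V_3\subseteq V_2+(J\cap M)$, and so $V_4\subseteq V_3+[J\cap M,L]$.
\end{proof}

\section{Computing Lie ideals from the graph}

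In this section we describe $Q_I=(Z_I\cap\g)/[I,L]$ for an arbitrary ideal $I$ of $L$. For a regular vertex $v$ put
$$B_v=\sum_{s(e)=v}r(e)-v=\sum_{s(e)=v}[e^*,e].$$
For $H\subseteq E^0$, let $KH$ be the span of $H$, and let $B(H)$ be the span of the $B_v$ with $v\in H$ regular. Two closed paths $pq$ and $qp$ are \emph{rotations} of each other. We need the following case of a theorem of Mesyan, which for $x=x_0$ is \cite[Theorem 14]{AM}.

\begin{theorem}[Theorem 15 from \cite{Mes}]\label{trace}
Let $x=x_0+\sum_z(k_zz+l_zz^*)$, where $x_0\in KE^0$, $k_z,l_z\in K$, and $z$ runs over finitely many closed paths of positive length. Then $x\in\g$ if and only if $x_0\in B(E^0)$ and $\sum k_z=\sum l_z=0$ over each rotation class.
\end{theorem}

A set $H\subseteq E^0$ is \emph{hereditary} if $s(e)\in H$ implies $r(e)\in H$. In that case $\id{H}$ is spanned by the monomials $pq^*$ with $r(p)\in H$. We write $E_H$ for the graph formed by $H$ and the edges with source in $H$. The next lemma is an instance of Morita invariance.

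\begin{lemma}\label{Morita}
Let $H$ be hereditary. Then $\id{H}$ is a simple ring if and only if $L_K(E_H)$ is. Moreover, $KH\cap[\id{H},L]=B(H)$.
\end{lemma}

\begin{proof}
By the Graded Uniqueness Theorem, $L_K(E_H)$ is isomorphic to $L_H=\sum_{v,w\in H}vLw$. Since $G=\id{H}$ has local units, each ideal $I$ of $G$ is an ideal of $L$, and $I=GIG$ is generated by $I\cap L_H$. Also $\id{\mathfrak a}\cap L_H=\mathfrak a$ for each ideal $\mathfrak a$ of $L_H$. This proves the first claim.

Clearly $B(H)\subseteq KH\cap[G,L]$. Suppose that $x=\sum_j[y_j,y'_j]\in KH$, with $y_j\in G$. Choose $u\in G$ acting as a two-sided identity on the $y_j$ and on the vertices occurring in $x$. Write $u=\sum_ia_ib_i$, with $a_i\in Lv_i$, $b_i\in v_iL$, and $v_i\in H$, and define $\theta:L\to L_H$ by $\theta(y)=\sum_ib_iya_i$. Modulo $[L_H,L_H]$ we have
$$\theta(y_jy'_j)=\sum_{i,k}(b_iy_ja_k)(b_ky'_ja_i)\equiv\sum_{i,k}(b_ky'_ja_i)(b_iy_ja_k)=\theta(y'_jy_j),$$
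and $\theta(v)=\sum_i(b_iv)(va_i)\equiv vuv=v$ for each vertex $v$ occurring in $x$. Thus $x\equiv\theta(x)\equiv0$, and Theorem~\ref{trace}, applied to $E_H$, gives $x\in B(H)$.
\end{proof}

\begin{definition}
An ideal $I$ is in \emph{standard form} if it is generated by the hereditary set $H=I\cap E^0$ and elements $h_c(c)$, $c\in Y$, of the following kind. The set $Y$ consists of pairwise disjoint cycles outside $H$, all of whose vertices are regular and all of whose exits end in $H$, and each $h_c\in K[t]$ is nonconstant with $h_c(0)=1$. (An \emph{exit} of $c$ is an edge not on $c$ whose source is on $c$.) We write $v_c$ for the base of $c$. \hfill$\Box$
\end{definition}

\begin{remark}
There is no loss in considering only ideals in standard form. Let $I$ be any ideal, and $H=I\cap E^0$. For an infinite emitter $v$ having a finite nonzero number of edges with range outside $H$, put $v^H=v-\sum_{s(e)=v,\,r(e)\notin H}ee^*$, and let $S$ be the set of such $v$ with $v^H\in I$. By Rangaswamy's theorem \cite[Theorem 4]{Ran}, $I$ is generated by $H$, the $v^H$ with $v\in S$, and elements $h_c(c)$ as above, except that the cycles may also pass through vertices of $S$. (Any infinite emitter on $c$ lies in $S$, because $v_c-cc^*=(v_c-cc^*)h_c(c)\in I$.) So $I$ is in standard form if $S=\emptyset$, and in particular if $E$ is row-finite.

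In general we out-split $E$, as in \cite{BP}. Replace each $v\in S$ by the two idempotents $v^H$ and $v-v^H$, and each edge $e$ with $r(e)=v\in S$ by $ev^H$ and $e(v-v^H)$. An edge formerly leaving $v$ now leaves $v^H$ if its range was in $H$, and leaves $v-v^H$ otherwise. These elements generate $L$ and satisfy the relations of the resulting graph $E'$, so $L\cong L_K(E')$ by the Graded Uniqueness Theorem. In $E'$ each $v^H$ is a vertex in $I$ and each $v-v^H$ is regular, so that $I$ is in standard form. \hfill$\Box$
\end{remark}

\begin{theorem}\label{compute}
Let $I$ be an ideal in standard form, let $G=\id{H}$, and let $H'$ be the union of $H$ and the vertex sets of the cycles in $Y$.

$(1)$ $I\cap\g=[I,L]+(KH\cap B(E^0))$, and $KH\cap[I,L]=KH\cap B(H')$.

$(2)$ $Z_I=Z_G+I$.

\noindent Consequently $Z(L/I)$ is the image of $Z(L/G)$, and there is an exact sequence
$$0\longrightarrow\frac{KH\cap B(E^0)}{KH\cap B(H')}\longrightarrow Q_I\longrightarrow Z(L/I)\cap[L/I,L/I]\longrightarrow0.$$
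\end{theorem}

\begin{proof}
For $c\in Y$, repeated use of (CK2) gives $d_c:=v_c-cc^*=\sum_e(y_ee)(y_ee)^*$, where $e$ runs over the exits of $c$ and $y_e$ is the proper initial segment of $c$ ending at $s(e)$. Thus $d_c\in G$, and Lemma~\ref{corner}(2) applies to $G$ and $c$.

(1) Modulo $[G,L]$, a monomial $pq^*\in G$ with $r(p)\in H$ is congruent to $q^*p$. The latter is $0$, a vertex of $H$, or $z^{\pm1}$ for a closed path $z$ in $E_H$. If $a\in Lv_c$ and $b\in v_cL$, then $ah_c(c)b\equiv ba\,h_c(c)$ modulo $[I,L]$, and $ba$ is a Laurent polynomial in $c$ modulo $G$. Hence each $x\in I$ is congruent modulo $[I,L]$ to
$$x_0+x_1+\sum_{c\in Y}q_c(c),$$
where $x_0\in KH$, $x_1$ is a linear combination of elements $z^{\pm1}$ with $z$ a closed path of positive length in $E_H$, and $q_c\in h_cK[t,t^{-1}]$. Suppose that $x\in\g$. By Theorem~\ref{trace} each $q_c$ is constant, and hence zero. By the same theorem $x_0\in B(E^0)$, and $x_1$ is a combination of differences of rotations and their images under $*$, so that $x_1\in[G,L]$. This gives the first equation.

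The set $H'$ is hereditary and $I\subseteq\id{H'}$, so $KH\cap[I,L]\subseteq B(H')$ by Lemma~\ref{Morita}. A combination $\sum_{v\in H'}k_vB_v$ lies in $KH$ exactly when $k_v$ is constant along each $c\in Y$. Thus $KH\cap B(H')$ is spanned by $B(H)\subseteq[G,L]$ and the elements $\sum_{v\text{ on }c}B_v=\sum_er(e)$, where $e$ runs over the exits of $c$. Modulo $[G,L]$,
$$\sum_er(e)\equiv d_c=d_ch_c(c)\equiv h_c(c)d_c=[c^*,ch_c(c)]\in[I,L].$$
This gives the second equation.

(2) We work in $\bar L=L/G$. Let $P_c$ be the ideal of $\bar L$ generated by $v_c$, and let $\Lambda_c$ be the set of paths that end at $v_c$ and do not meet it earlier. Then $\omega^*\omega'=\delta_{\omega,\omega'}v_c$ for $\omega,\omega'\in\Lambda_c$. If $q\notin G$ is a path with source $v_c$, then $qy=c^k$ for some path $y$ and some $k$, and $q^*=q^*c^kc^{-k}=yc^{-k}$ in $\bar L$. It follows that $\bar Lv_c=\bigoplus_{\omega\in\Lambda_c}\omega\,v_c\bar Lv_c$. So $P_c$ is the ring of finitely supported $\Lambda_c\times\Lambda_c$ matrices over $K[t,t^{-1}]$, and $x\in\bar L$ acts on it through the matrix $m_c(x)=(\omega^*x\omega')$. The $P_c$ annihilate one another, as the cycles are disjoint. Their sum $P$ has local units, and $I/G$ is the sum of the ideals of $P_c$ consisting of matrices with entries divisible by $h_c$.

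Consider a monomial $pq^*\notin G$ with $r(p)$ on no cycle of $Y$. Then neither $p$ nor $q$ meets $v_c$. For $\omega'\in\Lambda_c$, the product $pq^*\omega'$ is therefore $0$ or a path in $\Lambda_c$, so $m_c(pq^*)$ has entries in $K$. All other monomials map into $P$. Hence, for any $x\in\bar L$, only finitely many entries of the matrices $m_c(x)$ $(c\in Y)$, taken together, lie outside $K$.

Now let $x$ be central modulo $I/G$. Then each $m_c(x)$ is a scalar matrix modulo $h_c$. As $K\cap h_cK[t,t^{-1}]=0$, it follows that $m_c(x)$ is the sum of a scalar matrix and an element $x_c\in P_c\cap(I/G)$, and that we may take $x_c=0$ for all but finitely many $c$. The element $x'=x-\sum_cx_c$ centralizes $P$, and $[x',\bar L]\subseteq P$. So $x'$ is central, by Lemma~\ref{basic}(3). This proves (2).

Finally, $Z_I\cap\g$ maps onto $Z(L/I)\cap[L/I,L/I]$ with kernel $I\cap\g$, and (1) identifies $(I\cap\g)/[I,L]$.
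\end{proof}

The quotient $L/G$ is again a Leavitt path algebra \cite[Section 2.4]{AAS}, and the center of every Leavitt path algebra is described in terms of its graph in \cite{CMMS}. So Theorems~\ref{trace} and~\ref{compute} reduce the determination of $Q_I$ to linear algebra.

\begin{example}
Let $E$ have two vertices $v$ and $w$, with $a\ge2$ loops at $v$, $b\geq2$ loops at $w$, and $m\geq1$ edges from $v$ to $w$. There are no exceptional edges, and the ideals of $L=C$ are $0$, $I=\id{w}$, and $L$. The ring $I$ is simple and nonunital, and $L/I$ has center $K$, so $Z(L)=K$. Suppose that $\ch(K)$ divides $a-1$ and $b-1$ but not $m$. Then $B(E^0)=Kw$ and $B(\{w\})=0$, and the identity is a sum of commutators in neither $L$ nor $L/I$. Hence $Q_0=Q_L=0$ and $Q_I\cong Kw$. So $\g$ has exactly four Lie ideals, namely
$$0\subset[I,L]\subset[I,L]+Kw\subset\g.$$
\hfill$\Box$
\end{example}

\section{Simple Lie algebras arising from arbitrary graphs}

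We come to our second goal. A component of $E$ consisting of one vertex and at most one loop contributes a commutative direct summand to $L$. We call such components \emph{trivial}; deleting them does not change $\g$. Let $T$ be the set of vertices $v$ such that either $v$ receives no edges and is not regular, or $v$ receives exactly one edge and that edge is a loop. Then $H=E^0\setminus T$ is hereditary.

\begin{theorem}\label{simple}
Let $K$ be a field, and let $E$ be a nonempty graph without trivial components. Then $[L_K(E),L_K(E)]$ is simple if and only if the following conditions hold.

$(1)$ $L_K(E_H)$ is simple.

$(2)$ Every $v\in T$ that receives a loop is regular and satisfies $B_v\in B(H)$.

$(3)$ If $T=\emptyset$ and $E^0$ is finite, then $\sum_{v\in E^0}v\notin B(E^0)$.
\end{theorem}

\begin{proof}
We check the conditions of Theorem~\ref{rings}. As $E$ has a nontrivial component, it has an edge that is not a loop or two loops at one vertex. So $H\neq\emptyset$ and $\g\neq0$. Since $C$ has local units, $\Ann(C)=0$ and $[C,C]=[C,L]$.

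A vertex of $H$ receives an edge that is not a loop, or receives two loops, or is a regular source. In each case it lies in $C$, by Proposition~\ref{structure}(1) and its proof, using (CK2) in the last case. For $v\in T$ there is a homomorphism $L\to K$ that sends $v$ to $1$, sends $c$ and $c^*$ to $1$ if $v$ has a loop $c$, and kills all other generators. Hence $H=C\cap E^0$, and $C$ is generated by $H$ and the elements $v-cc^*$, where $c$ is a loop at $v\in T$. If such a $v$ is regular, then $v-cc^*\in\id{H}$ by (CK2). If it is not, then there is a homomorphism from $L$ to $K\langle x,y\mid yx=1\rangle$ that sends $v,c,c^*$ to $1,x,y$ and kills all other generators. It kills $\id{H}$ but not $v-cc^*$. By Lemma~\ref{Morita}, it follows that $C$ is simple if and only if (1) holds and every $v\in T$ with a loop is regular. Assume this from now on, so that $C=\id{H}$.

Every regular $v\in T$ has a loop, and so $B(E^0)\subseteq KH$. By Theorem~\ref{compute}(1), applied to $I=C$ and $Y=\emptyset$,
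$$\g/[C,C]\cong B(E^0)/B(H).$$
Thus $\g=[C,C]$ if and only if (2) holds.

It remains to examine $\g\cap Z(C)$. The simple ring $C$ has zero center unless it is unital. Suppose that $v\in T$. Then there are infinitely many paths from $v$ whose only vertex in $H$ is their range: the edges leaving $v$ if $v$ has no loop, and the paths $c^ke$ if $v$ has a loop $c$ with an exit $e$. Such a path $\pi$ is a nonzero element of $C$. If $r(q)\in H$, then $q^*\pi=0$ unless $\pi$ is an initial segment of $q$. So each element of $C$ annihilates some $\pi$, and $C$ is not unital. If $T=\emptyset$, then $C=L$, which is unital exactly when $E^0$ is finite. In that case $Z(L)$ is a field and $\g$ is a vector space over it, so $\g\cap Z(L)=0$ if and only if $1\notin\g$. By Theorem~\ref{trace}, this is (3).
\end{proof}

Condition (1) is a property of the graph alone. It holds exactly when every cycle of $E_H$ has an exit, and the only hereditary subsets of $H$ that contain each regular vertex of $E_H$ whose edges all end in them are $\emptyset$ and $H$ \cite[Theorem 2.9.1]{AAS}. When $T=\emptyset$, Theorem~\ref{simple} is the criterion of \cite{AM,Nam}. When $E$ is row-finite, the vertices of $T$ are the \emph{balloons} of \cite{AA}, and we obtain the criterion of that paper. We close with graphs to which neither criterion applies.

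\begin{example}
Let $E$ have two vertices $u$ and $v$, with $n\geq2$ loops at $v$ and infinitely many edges from $u$ to $v$. Then $E$ is not row-finite and $L$ is not simple. Here $T=\{u\}$, and $L_K(E_H)$ is the simple Leavitt algebra $L_K(n)$. So $\g$ is simple over every field, although $[L_K(n),L_K(n)]$ is simple only when $\ch(K)$ divides $n-1$ \cite{AF}. If one loop is added at $u$, then condition (2) fails, and $\g$ is simple over no field. \hfill$\Box$
\end{example}

\end{document}
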